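\documentclass[10pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\age}{age}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\colim}{colim}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\orb}{\mathrm{orb}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
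\newcommand{\Aff}{\mathbb A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\oM}{\overline M}

\title{Integral orbifold products and orbifold ring spectra\\ for tame stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fu and Nguyen constructed orbifold products on the rational higher K-groups and higher Chow groups of complex quotient orbifolds. We construct these products with integer coefficients, for smooth tame Artin stacks in any characteristic, mixed characteristic included, and relate them by an orbifold Chern character. We then show that the K-theoretic product comes from a structured ring spectrum. Over a separably closed field, orbifold K-theory is an $E_2$-ring after completion at any prime, and $E_2$ cannot in general be replaced by $E_3$. In characteristic $p$ it is an $E_\infty$-ring after localization at $p$.
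\end{abstract}

\noindent Mathematics Subject Classification: 19E08, 19E15, 14A20, 55N32, 55P43.\\
Keywords and Phrases: Orbifold cohomology, K-theory, motivic cohomology, tame stacks, ring spectra.

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Chen and Ruan \cite{CR} discovered that Gromov--Witten theory in degree zero defines a new product on the cohomology of the inertia stack of a complex orbifold. Abramovich--Graber--Vistoli gave the construction an algebraic form. They proved that it works on the ordinary Chow groups of a smooth separated Deligne--Mumford stack, with integer coefficients \cite[Theorem 6.1.1]{AGV}.

Jarvis--Kaufmann--Kimura \cite{JKK} and Edidin--Jarvis--Kimura \cite{EJK} replaced the moduli of curves by a formula in the eigenvalues of the stabilizers, and treated the Grothendieck group as well. Fu and Nguyen used this formula to reach the higher invariants. Their main result is as follows.

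\begin{theorem}[Fu--Nguyen {\cite[Theorem 1.2]{FN}}]\label{thm:FN}
Let $\cX=[Z/G]$, where $Z$ is a smooth projective complex variety and $G$ is a linear algebraic group acting with finite stabilizer. The rational higher K-groups and the rational higher Chow groups of the inertia stack of $\cX$ carry associative, graded commutative orbifold products, independent of the presentation of $\cX$. An orbifold Chern character maps the first ring to the second, and becomes an isomorphism after completion at the augmentation ideal of $G$.
\end{theorem}

\subsection{Integral orbifold higher Chow ring and higher K-theory}

Our first result removes the restrictions on the coefficients, on the base and on the stack. The eigenvalue formula is no longer available. Over a general base one has to use the \emph{cyclotomic} inertia stack $\cI$, which parametrizes points of $\cX$ with a homomorphism from $\mu_N$ to their stabilizer. If the stabilizers are not abelian, there is no evident way to multiply two such homomorphisms, either over $\QQ$ or in a characteristic dividing $N$.

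Let $S$ be a noetherian algebraic stack. A stack $\cX$ of finite type over $S$ is \emph{tame} \cite{AOV1} if its relative inertia is finite, with linearly reductive geometric fibres. It need not be Deligne--Mumford. Fix an integer $N\geq1$ divisible by every $r$ such that $\mu_r$ embeds in one of these fibres, and put $\cI=\underline{\mathrm{Hom}}_S(B\mu_N,\cX)$.

\begin{theorem}\label{thm:main1}
Let $\cX$ be smooth and tame over $S$. In $(ii)$ and $(iii)$, let $S$ be of finite type over $\ZZ$ or over a field.
\begin{enumerate}[$(i)$]
\item The spectrum $K^{\orb}(\cX):=K(\cI)$ carries an orbifold product $\star$ which is unital, associative and commutative up to homotopy. In particular $K_\bullet(\cI)$ is a graded commutative ring, with integer coefficients.
\item Let $\Lambda=\ZZ$ if $-1$ is an $N$-th power on $S$, and $\Lambda=\ZZ[1/2]$ otherwise. An orbifold product makes $\CH^{*-\age}(\cI,\bullet)\otimes\Lambda$ a unital, associative, graded commutative bigraded ring.
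\item There is an orbifold Chern character $\mathfrak{ch}$ from $K_\bullet(\cI)$ to the rational motivic cohomology of $\cI$, and it is a ring homomorphism. Suppose that $S$ is the spectrum of a perfect field and $\cX=[Z/\mathrm{GL}_r]$, for a linearized action on a quasi-projective variety. Then $\mathfrak{ch}$ induces an isomorphism on the completion of $K_\bullet(\cI)_\QQ$ at the augmentation ideal.
\item The products do not depend on $N$ and commute with base change. In the setting of Theorem \ref{thm:FN}, tensoring with $\QQ$ gives back the products and the Chern character of Fu and Nguyen.
\end{enumerate}
\end{theorem}

The products require neither properness nor a quotient presentation. Root stacks and weighted projective stacks over $\ZZ$ are covered, and $S=BH$ gives $H$-equivariant theories. We have $\Lambda=\ZZ$ if $N$ is odd or if $S$ lies over an algebraically closed field. Neither tameness nor the condition on $-1$ can be dropped from the statement (Examples \ref{ex:wild} and \ref{ex:sign}).

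\subsection{Orbifold ring spectra}

Ordinary K-theory is an $E_\infty$-ring spectrum, and one would like to know how much of this structure the orbifold product retains. The untwisted sector $\cX\subset\cI$ gives a map $K(\cX)\to K^{\orb}(\cX)$. By an \emph{orbifold $E_d$-structure} on $K^{\orb}(\cX)$, or on a localization or completion of it, we mean an $E_d$-ring structure with multiplication $\star$ for which this is a map of $E_d$-rings.

\begin{theorem}\label{thm:main2}
Let $\cX$ be smooth and tame over $S$.
\begin{enumerate}[$(i)$]
\item If $S$ lies over a strictly henselian local ring in which the prime $\ell$ is invertible, then $K^{\orb}(\cX)^\wedge_\ell$ has an orbifold $E_2$-structure.
\item If $S$ lies over $\mathbb F_p$, then $K^{\orb}(\cX)_{(p)}$ has an orbifold $E_\infty$-structure.
\item Let $\cX=[\Aff^1/\mu_2]$. Over $\CC$, neither $K^{\orb}(\cX)$ nor its $2$-completion has an orbifold $E_3$-structure. Over $\QQ$, neither has an orbifold $E_2$-structure.
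\end{enumerate}
\end{theorem}

So over a separably closed field, and in particular in the setting of Theorem \ref{thm:FN}, orbifold K-theory is an $E_2$-ring after completion at every prime. The statement fails for $E_3$, and it fails over a general field. We do not decide whether the uncompleted spectrum has an orbifold $E_1$- or $E_2$-structure over $\CC$.

The proofs go back to the twisted curves of \cite{AGV}. They rest on the properness theorem of Abramovich--Olsson--Vistoli \cite{AOV2} and on Khan's derived intersection theory \cite{Kh1}. The idea of letting moduli of curves act through derived correspondences is due to To\"en and Mann--Robalo \cite{MR}; see Kern \cite{Kern} for Deligne--Mumford targets in characteristic zero. We borrow rings of continuous functions on simplices from Friedlander--Walker \cite{FW}, and the map from real blow-ups to root stacks from logarithmic geometry \cite{TV}. A different product, the virtual orbifold product, was categorified by Scherotzke--Sibilla \cite{SS}.

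\subsection{Notation and Convention}

Fibre products, pull-backs and push-forwards are derived, and $\cZ^{\cl}$ is the classical truncation of $\cZ$. The tangent complex of a morphism $f$ is $T_f$. A locally finitely presented morphism is \emph{quasi-smooth} if $T_f$ has Tor-amplitude in cohomological degrees $\le1$. We write $B=B\mu_N$, over $\ZZ$. A perfect complex $V$ on $B\times\cY$ is the sum of its weight components $V_j$, $0\le j<N$, which we regard as complexes on $\cY$.

\section{Preliminaries on K-theory and motivic cohomology}

\subsection{Algebraic K-theory}

We denote by $K(\cY)$ the connective K-theory spectrum of $\Perf(\cY)$. Call a smooth stack $T$ over $\ZZ$ \emph{cellular} if it carries perfect complexes $F_1,\dots,F_m$ such that
\[
K(\cY)^{\oplus m}\longrightarrow K(\cY\times T),\qquad (x_j)\longmapsto\textstyle\sum_j x_j\boxtimes F_j,
\]
is an equivalence for every noetherian algebraic stack $\cY$.

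\begin{lemma}\label{lem:cell}
Cellular stacks are closed under finite products, projective bundles, blow-ups along cellular centres, and gerbes of roots of line bundles. They are also closed under taking roots of the components of a relative simple normal crossings divisor whose closed strata are cellular.
\end{lemma}

\begin{proof}
Products are clear, and for a root gerbe we decompose by weights. For a projective bundle, a blow-up or the root of one smooth divisor, apply additivity to the semi-orthogonal decompositions of \cite[\S6]{BS}. These hold for all algebraic stacks, and their embedding functors commute with external products. For several divisors, take the roots one at a time and use induction.
\end{proof}

\subsection{Motivic cohomology}

We put $\CH^p(\cY,n)=H^{2p-n}(\cY,\ZZ(p))$, using the lisse extension to stacks of the motivic cohomology of \cite{Sp}. This theory is homotopy invariant, satisfies Zariski descent, and depends only on $\cY^{\cl}$. For a smooth complex quotient stack it gives the equivariant higher Chow groups used in \cite{FN}; see \cite{KR}. Throughout, $E$ denotes either $K_\bullet(-)$ or motivic cohomology.

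\begin{proposition}\label{prop:formulas}
A finite quasi-smooth morphism $f:\cZ\to\cY$ of derived algebraic stacks has a push-forward $f_*:E(\cZ)\to E(\cY)$, compatible with composition. In motivic cohomology it lowers $p$ by $\rk T_f$. The following hold.
\begin{enumerate}[$(i)$]
\item (Base change) $f_*$ commutes with pull-back in derived cartesian squares.
\item (Projection formula) $f_*(x\cup f^*y)=f_*x\cup y$.
\item (Excess intersection formula) Suppose that $\cY$ and $\cZ^{\cl}$ are smooth over a field, and let $\cR$ be the vector bundle $H^1(T_\cZ|_{\cZ^{\cl}})$. Then $f_*x=f^{\cl}_*(x|_{\cZ^{\cl}}\cup e(\cR))$, where $e(\cR)$ is $\lambda_{-1}(\cR^\vee)$ or $c_{top}(\cR)$.
\end{enumerate}
\end{proposition}

For K-theory see \cite{Kh2}. There $(i)$ and $(ii)$ are isomorphisms of functors, and $(iii)$ follows from $\pi_i\cO_\cZ=\wedge^i\cR^\vee$. For motivic cohomology see \cite[\S3]{Kh1}. The six operations used in that construction exist with integer coefficients by \cite{CDA}; see also \cite{KR}.

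\subsection{Riemann--Roch theorem}

Write $H(\cY)=\bigoplus_n\prod_pH^{2p-n}(\cY,\QQ(p))$. The Chern character $\ch:K_\bullet(\cY)\to H(\cY)$ is a ring homomorphism commuting with pull-backs. For $f$ finite and quasi-smooth, it satisfies
\begin{equation}\label{eq:GRR}
\ch(f_*x)=f_*\bigl(\ch(x)\cup\td(T_f)\bigr);
\end{equation}
see \cite[\S3.5]{Kh1} and \cite[\S6]{Kh2}. Suppose that $\cY=[Z/\mathrm{GL}_r]$, for a linearized action with finite stabilizer on a smooth quasi-projective variety over a perfect field. Krishna's completion theorem \cite{Kr}, recalled in \cite[\S3.4]{FN}, says that $\ch$ identifies $H(\cY)$ with the completion of $K_\bullet(\cY)_\QQ$ at the augmentation ideal.

\begin{lemma}\label{lem:coarse}
If $q:\cY\to Y$ is the relative coarse space of a tame stack, then $q^*:H(Y)\to H(\cY)$ is bijective.
\end{lemma}

\begin{proof}
We show that $\QQ\to q_*\QQ$ is an isomorphism of rational motives. Locally on $Y$ we have $\cY=[U/G]$, with $U$ finite over $Y$ and $G$ finite, flat and linearly reductive \cite[Theorem 3.2]{AOV1}. The trace of $U\to\cY$ makes $q_*\QQ$ a retract of the direct image of $\QQ_U$, compatibly with base change. By proper base change for $U\to Y$, the formation of $q_*\QQ$ commutes with base change. We may therefore assume that $Y$ is a geometric point and, by nil-invariance, that $\cY=BG$. Now we can take $U=Y$, and the same retraction proves the claim.
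\end{proof}

\section{Twisted curves and inertia stacks}

\subsection{Framed curves}\label{sub:framed}

\begin{definition}
Let $n\ge2$. A \emph{framed curve} with $n$ inputs over $T$ is an $(n+1)$-marked twisted curve $\cC\to T$ of genus zero \cite[Definition 2.1]{AOV2}, together with isomorphisms $s_1,\dots,s_{n+1}$ from $B\times T$ to its marked gerbes, such that:
\begin{itemize}
\item the coarse curve is stable, and every node and marking has index $N$;
\item $\mu_N$ acts on the tangent line of $\cC$ with weight $1$ at the \emph{inputs} $s_1,\dots,s_n$, and with weight $-1$ at the \emph{output} $s_{n+1}$.
\end{itemize}
Let $\cF_n$ be the stack of framed curves with $n$ inputs, and put $\cF_1=\Spec\ZZ$.
\end{definition}

The output of one framed curve can be glued to an input of another. The glued curve is the pushout in algebraic stacks \cite{AHHR}. It is again a framed curve, since the convention on weights makes the new node balanced.

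To describe $\cF_n$, attach to every non-empty $J\subset\{1,\dots,n\}$ a line bundle with section $(L_J,\sigma_J)$ on $\oM_{0,n+1}$. For $1<|J|<n$ it is the one defining the boundary divisor that separates $J$ from the other markings. For $J=\{i\}$ it is the tangent line at the $i$-th input, and for $|J|=n$ it is the tangent line at the output, both with the zero section. By the classification of twisted curves \cite[Appendix A]{AOV2}:
\begin{equation}\label{eq:roots}
\cF_n\text{ is the stack of $N$-th roots of all the pairs }(L_J,\sigma_J)\text{ over }\oM_{0,n+1}.
\end{equation}
The universal curve is pulled back from the $N$-th root stack of $\oM_{0,n+2}$ along its boundary. Under a gluing map, the pair attached to the new node pulls back to the tensor product of the pairs attached to the two glued markings. Every other pair pulls back to a pair of one of the factors, or to $(\cO,1)$. The same rules hold for the roots, because these are the boundary divisors of $\cF_n$ and the tangent lines of the twisted curve.

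Let $\cP$ be the $N$-th root stack of $\PP^1_\ZZ$ at $0,1,\infty$. Choose $s_1,s_2,s_3$ making it a framed curve with output $\infty$. Each $s_i$ is unique up to a \emph{translation} of $B$ by an element of $H^1(\Spec\ZZ,\mu_N)$. This group is generated by the torsor of $N$-th roots of $-1$. The part of $\cP$ over $\Aff^1$ is
\[
\cP^\circ=[\{u^N+v^N=1\}/\mu_N^2].
\]
Let $p_0,p_1$ be its $\ZZ$-points $(u,v)=(0,1)$ and $(1,0)$. They lie over $0$ and $1$.

\begin{lemma}\label{lem:points}
The stacks $\cP$ and $\cF_n$ are cellular. The two maps $p_0^*,p_1^*:E(\cY\times\cP)\to E(\cY)$ are equal, and for K-theory they are homotopic as maps of spectra.
\end{lemma}

\begin{proof}
The scheme $\oM_{0,n+1}$ is obtained from $\oM_{0,n}\times\PP^1$ by blowing up products of smaller such schemes, and its closed strata are such products too \cite{Keel}. So the first assertion follows from Lemma \ref{lem:cell} and \eqref{eq:roots}. If $F$ is perfect on $\cP$, then $p_0^*F$ and $p_1^*F$ have the same rank, hence the same class in $K_0(\ZZ)$. This settles K-theory.

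For motivic cohomology, let $\cP_0$ and $\cP_1$ be the root stacks of $\Aff^1$ at $0$ and at $1$, so that $\cP^\circ=\cP_0\times_{\Aff^1}\cP_1$. Multiply this square by $\cY$. Over each of $\Aff^1\setminus0$ and $\Aff^1\setminus1$, two parallel sides are isomorphisms. By Zariski descent the square of cohomology spectra is cartesian. The map $E(\cY\times\Aff^1)=E(\cY)\to E(\cY\times\cP_0)$ is split injective, so the long exact sequence shows that
\[
E(\cY\times\cP_0)\oplus E(\cY\times\cP_1)\longrightarrow E(\cY\times\cP^\circ)
\]
is surjective. In each $\cP_i\simeq[\Aff^1/\mu_N]$ the points $p_0,p_1$ lift to $\Aff^1$. We conclude by homotopy invariance.
\end{proof}

\subsection{Higher inertia stacks}

Let $\cX$ be smooth and tame over $S$, with relative coarse space $X$. Let $\pi:\cC\to T$ be a framed curve or $B\times T$, with $T$ smooth over $\ZZ$. Define a derived stack $\cM(\cC)$ over $X\times T$ as follows. Its fibre over $\Spec R\to X\times T$ is the space of $X$-morphisms $\cC_R\to\cX$. Let $f$ be the universal morphism.

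\begin{proposition}\label{prop:M}
\begin{enumerate}[$(i)$]
\item The derived stack $\cM(\cC)$ is algebraic, with tangent complex $\pi_*f^*T_{\cX/S}$ over $S\times T$. The stack $\cM(B)$ is smooth over $S$ and equals $\cI$.
\item If $\cC$ is a framed curve, restriction along $s_i$ is a finite quasi-smooth morphism $\ev_i:\cM(\cC)\to\cI\times T$.
\item If $\cC$ is glued from $\cC'$ and $\cC''$, then $\cM(\cC)=\cM(\cC')\times_{\cI\times T}\cM(\cC'')$.
\end{enumerate}
\end{proposition}

\begin{proof}
The assertions are local on $S$ and on $X$, so we take both to be affine schemes.

$(i)$ Since $R\Gamma(\cC_R,\cO)=R$, every morphism $\cC_R\to X$ factors uniquely through $\Spec R$. Hence $\cM(\cC)$ is the whole derived mapping stack from $\cC$ to $\cX$ over $S$. It is algebraic, with the stated tangent complex, by \cite[Theorem 5.1.1]{HLP}. Now $T_{\cX/S}$ has Tor-amplitude in $[-1,0]$, and $\pi$ has cohomological dimension $0$ for $B$ and $1$ for a curve. So $\cM(B)$ is smooth, hence classical, and $\cM(\cC)$ is quasi-smooth over $S\times T$. It follows that $\ev_i$ is quasi-smooth.

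$(ii)$ We first show that $\cM(\cC)^{\cl}\to X\times T$ is proper and quasi-finite. The main theorem of \cite{AOV2} says that twisted stable maps to a tame stack form a stack which is proper and quasi-finite over the stack of stable maps to its coarse space. Twisted stable maps are required to be representable, so we enlarge the target.

For each input $i$, choose a cross-ratio function on $\oM_{0,n+2}$ which on each smooth fibre has its zero at $i$ and its pole at the output. Its divisor lies in the boundary, so it becomes divisible by $N$ on the root stack and defines a $\mu_N$-torsor. Together these torsors give $w:\cC\to B^n$. Consider the stacks of genus zero $(n+1)$-marked twisted stable maps to $X\times B^n$ and to $\cX\times B^n$, over the base $X$. Let $\cK'$ and $\cK''$ be the open and closed substacks where the markings have index $N$ and the same monodromies in $\mu_N^n$ as $w$. Both are proper and quasi-finite over $X\times\oM_{0,n+1}$.

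Take a curve in $\cK''$ and a node of index $r$. The group $\mu_r$ embeds in the product of $\mu_N^n$ and a stabilizer of $\cX$, so $r$ divides $N$. The node separates some input $i$ from the output. The $i$-th torsor gives a line bundle of degree zero on every component, so the ages of this bundle on each component add up to an integer. Working inwards from the leaves of the dual tree, we find that its age at the node is $\pm1/N$ modulo $1$. Thus $r=N$, and the map to $B^n$ is already representable. The same argument shows that $w$ is representable. So projection defines a morphism $\cK''\to\cK'$ which does not change the curve, and $\cM(\cC)^{\cl}$ is its classical base change along $(\cC,w):X\times T\to\cK'$. This proves the claim.

The morphism $\cI\to\cX$ is affine, its fibres being the schemes $\underline{\mathrm{Hom}}(\mu_N,\mathrm{Aut}(x))$. So $\cI\to X$ has finite diagonal, and $\ev_i$ is proper and quasi-finite. It remains to see that it is representable.

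Since the geometric fibres of $\cC$ are reduced, a geometric point of $\cM(\cC)$ factors through a residual gerbe $BG$ of $\cX$. It is thus a $G$-torsor $P=\Spec\mathcal A$ on the curve. Every component of the curve is dominated by a connected smooth projective curve on which $P$, hence the vector bundle $\mathcal End(\mathcal A)$, is trivial. So a section of $\mathcal End(\mathcal A)$ which vanishes at a point vanishes on the component through that point, and then everywhere. Therefore $\mathrm{End}(\mathcal A)$ injects into the endomorphisms of any fibre of $\mathcal A$, and this persists after tensoring with any algebra over the ground field. So $\ev_i$ is injective on stabilizer group schemes, as required.

$(iii)$ On classical truncations this is the pushout property. On tangent complexes it follows from the exact sequence $0\to\cO_\cC\to\cO_{\cC'}\oplus\cO_{\cC''}\to\cO_{B\times T}\to0$.
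\end{proof}

The role of the double inertia stack is played by $\cM:=\cM(\cP)$. Following \cite{FN}, we call its three evaluation maps
\[
e_1,e_2,\mu:\cM\longrightarrow\cI.
\]
Let $\tau$ be the involution of $\cI$ induced by the translation of $B$ by the torsor of $N$-th roots of $-1$.

We will use the following descent property. A torsor on a twisted curve, under a finite group scheme, descends to a partial coarsening of the curve if the relative stabilizers have trivial monodromy. Indeed its algebra is then a vector bundle on which they act trivially, and \cite[Theorem 10.3]{Al} applies.

\begin{lemma}\label{lem:untwisted}
The maps $e_2$ and $\mu$ restrict to isomorphisms $e_1^{-1}(\cX)\to\cI$, and these agree up to $\tau$.
\end{lemma}

\begin{proof}
Let $z$ be the coordinate on $\PP^1$ and let $q:\cP\to B$ be the torsor of $N$-th roots of $z-1$. Its total space is a root stack of a projective line, so $q_*\cO=\cO$. By Proposition \ref{prop:M}$(i)$, the morphism $q^*:\cI\to\cM$ is \'etale. The maps $qs_2$ and $qs_3$ are translations, so each of $e_2q^*$ and $\mu q^*$ is $\mathrm{id}$ or $\tau$. As $e_2$ is finite, $q^*$ is an open and closed immersion. Its image lies in $e_1^{-1}(\cX)$.

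Conversely, a geometric point of $e_1^{-1}(\cX)$ is a $G$-torsor with trivial monodromy at $0$. It descends to the root stack at $1$ and $\infty$, which is $[\PP^1/\mu_N]$. Torsors on $\PP^1$ under finite group schemes are trivial \cite{Nori}, and their automorphisms are constant. So our torsor comes from a homomorphism $\mu_N\to G$, and lies in the image of $q^*$.
\end{proof}

\section{Orbifold theories: tame stacks}

From now on motivic cohomology is tensored with $\Lambda$, or has rational coefficients.

\subsection{Orbifold products}

\begin{definition}
The \emph{orbifold product} of $x,y\in E(\cI)$ is
\[
x\star y:=\mu_*(e_1^*x\cup e_2^*y).
\]
For K-theory the same formula defines a pairing of spectra.
\end{definition}

No obstruction bundle appears, since it is contained in the derived structure of $\cM$. The next lemma shows that the choice of $s_1,s_2,s_3$ is irrelevant.

\begin{lemma}\label{lem:tau}
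The involution $\tau$ acts trivially on $E(\cI)$, and on the spectrum $K(\cI)$ up to homotopy.
\end{lemma}

\begin{proof}
The group stack $B$ acts on $\cI$ by translations, and $\Perf(\cI)$ is the direct sum of its weight subcategories. On the weight $j$ part, translation by a torsor is tensor product with the $j$-th power of the associated line bundle. For the roots of $-1$ this line bundle is trivial. So $\tau^*$ is isomorphic to the identity functor.

For motivic cohomology, $\tau$ is isomorphic to the identity if $-1$ is an $N$-th power on $S$. Otherwise, let $2^a$ be the largest power of $2$ dividing $N$, and let $g:\cI'\to\cI$ be obtained by adjoining a $2^a$-th root of $-1$. Then $\tau g\simeq g$ and $g_*g^*=2^a$. Hence $2^a(\tau^*-1)=0$.
\end{proof}

\begin{theorem}\label{thm:ring}
The orbifold product is associative and graded commutative. Its unit is $1\in E(\cX)\subset E(\cI)$. For K-theory these identities hold up to homotopy on spectra.
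\end{theorem}

\begin{proof}
By Lemma \ref{lem:tau} we may ignore translations. The involution $z\mapsto1-z$ lifts to $\cP$. It exchanges $s_1$ and $s_2$ and preserves $s_3$, which gives graded commutativity. Lemma \ref{lem:untwisted} gives $1\star y=y$.

For associativity, identify $\oM_{0,4}$ with $\PP^1$ by placing the inputs at $0,t,1$ and the output at $\infty$. By \eqref{eq:roots}, $\cF_3$ is the gerbe over $\cP$ of $N$-th roots of four line bundles coming from $\PP^1$. It has a section, since $\cO_{\PP^1}(1)$ has an $N$-th root on $\cP$. Let $\cC\to\cP$ be the resulting framed curve. For $x_1,x_2,x_3\in E(\cI)$, put
\[
\Phi=\ev_{4*}(\ev_1^*x_1\cup\ev_2^*x_2\cup\ev_3^*x_3)\in E(\cI\times\cP).
\]
The fibre $\cC_0$ over $p_0$ consists of two copies of $\cP$, with inputs $1$ and $2$ on the first. By Proposition \ref{prop:M}$(iii)$, $\cM(\cC_0)=\cM\times_{\mu,\cI,e_1}\cM$. Let $a,b$ be the two projections. Base change and the projection formula give
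\begin{align*}
(x_1\star x_2)\star x_3
&=\mu_*\bigl(e_1^*\mu_*(e_1^*x_1\cup e_2^*x_2)\cup e_2^*x_3\bigr)\\
&=\mu_*b_*\bigl(a^*e_1^*x_1\cup a^*e_2^*x_2\cup b^*e_2^*x_3\bigr)=p_0^*\Phi.
\end{align*}
In the same way $x_1\star(x_2\star x_3)=p_1^*\Phi$. These agree by Lemma \ref{lem:points}. For K-theory every step is a homotopy of maps of spectra.
\end{proof}

\subsection{Orbifold Chern character}

\begin{definition}
Let $T_j$ be the weight components of the pull-back of $T_{\cX/S}$ to $B\times\cI$. Put
\[
\Im=\sum_{j=0}^{N-1}\frac jN[T_j]\in K_0(\cI)_\QQ,\qquad
\age=\rk\Im,\qquad
\mathfrak{ch}(x)=\ch(x)\cup\td(\Im)^{-1}.
\]
\end{definition}

\begin{lemma}\label{lem:tangent}
In $H(\cM)$ we have $\ch(T_\mu)=\ch(\mu^*\Im-e_1^*\Im-e_2^*\Im)$.
\end{lemma}

\begin{proof}
For $F\in K_0(\cP)$ put $a_i(F)=\sum_j\frac jN\rk(s_i^*F)_j$. The group $K_0(\cP)$ is generated by the line bundles $\cO(\alpha[0]+\beta[1]+\gamma[\infty])$ with $\alpha,\beta,\gamma\in\frac1N\ZZ$. Such a bundle has Euler characteristic $1+\lfloor\alpha\rfloor+\lfloor\beta\rfloor+\lfloor\gamma\rfloor$, and $a_1,a_2,a_3$ are the fractional parts of $\alpha,\beta,-\gamma$. Hence
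\[
\chi(F)=\deg F+\rk(s_3^*F)_0+a_3(F)-a_1(F)-a_2(F).
\]
Let $M=\cM^{\cl}$. Since $\cP$ is cellular, $K_0(M\times\cP)=K_0(M)\otimes K_0(\cP)$. Extend the identity $K_0(M)$-linearly and apply it to $V=f^*T_{\cX/S}$. We have $\pi_*V=T_{\cM/S}$ and $(s_3^*V)_0=\mu^*T_{\cI/S}$, so
\[
[T_\mu]=\deg V+\mu^*\Im-e_1^*\Im-e_2^*\Im\quad\text{in }K_0(M)_\QQ.
\]
By Lemma \ref{lem:coarse}, $H(M\times\cP)=H(M)\oplus H(M)h$, where $h=c_1(\cO_{\PP^1}(1))$. The coefficient of $h$ in $\ch(V)$ is $\ch(\deg V)$. By the same lemma $\ch(T_{\cX/S})$ comes from $X$. The map $M\times\cP\to X$ factors through $M$, so this coefficient is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Parts $(i)$ and $(ii)$ follow from Theorem \ref{thm:ring}. The age grading is respected because $-\rk T_\mu=e_1^*\age+e_2^*\age-\mu^*\age$, by Lemma \ref{lem:tangent}.

$(iii)$ The Todd class depends only on the Chern character. So \eqref{eq:GRR}, the projection formula and Lemma \ref{lem:tangent} give
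\begin{align*}
\mathfrak{ch}(x\star y)&=\mu_*\bigl(e_1^*\ch(x)\cup e_2^*\ch(y)\cup\td(T_\mu-\mu^*\Im)\bigr)\\
&=\mu_*\bigl(e_1^*\mathfrak{ch}(x)\cup e_2^*\mathfrak{ch}(y)\bigr)=\mathfrak{ch}(x)\star\mathfrak{ch}(y).
\end{align*}
The unit is preserved since $\Im$ vanishes on $\cX$. If $\cX=[Z/\mathrm{GL}_r]$, then $\cI=[Z'/\mathrm{GL}_r]$ with $Z'$ smooth and affine over $Z$. The completion theorem applies to $Z'$, and $\td(\Im)$ is invertible.

$(iv)$ Compatibility with base change is Proposition \ref{prop:formulas}$(i)$. Let $N'$ be a multiple of $N$, with associated stacks $B'$ and $\cP'$. The maps $B'\to B$ and $\cP'\to\cP$ push $\cO$ forward to $\cO$, so they induce \'etale morphisms of mapping stacks. Every homomorphism from $\mu_{N'}$ to a stabilizer factors through the quotient $\mu_N$. By descent of torsors, these \'etale morphisms are equivalences on geometric points, hence isomorphisms.

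Finally, over $\CC$ the generator $e^{2\pi i/N}$ identifies $\cI$ with the usual inertia stack. We have
\[
\pi_1(\cP(\CC))=\langle\gamma_1,\gamma_2\mid\gamma_1^N=\gamma_2^N=(\gamma_1\gamma_2)^N=1\rangle,
\]
and $N$ kills all stabilizers. So monodromy identifies $\cM^{\cl}$ with the double inertia stack, which is smooth, and $e_1,e_2,\mu$ with the maps of the same names in \cite{FN}. The bundle $\cR=R^1\pi_*f^*T_\cX$ has the class denoted $\mathbb T^{tw}$ in \cite[\S5.2]{FN}, by \cite[\S\S8--9]{JKK} and \cite{EJK}. Proposition \ref{prop:formulas}$(iii)$ turns our product into theirs. The class $\Im$ is their logarithmic trace, so the Chern characters agree too.
\end{proof}

\section{Orbifold theories: ring spectra}

Let $S$ lie over a noetherian domain $W$. In this section $B$ and $\cF_n$ are base changed to $W$, and products are taken over $W$. Proposition \ref{prop:M} still applies, by base change from the universal curves. Let $\mathbf T$ be the full subcategory of $W$-stacks spanned by the finite products of the $\cF_n$. By Lemma \ref{lem:points},
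\begin{equation}\label{eq:kunneth}
K(\cI\times T)\simeq K(\cI)\otimes_{K(W)}K(T)\qquad(T\in\mathbf T),
\end{equation}
and likewise for $\cX$. Our operads have no nullary operations; units are restored at the end.

\subsection{The action of framed curves}

\begin{proposition}\label{prop:operad}
For $T\in\mathbf T$, gluing makes the groupoids $\cF_n(T)$ into an operad $\cF(T)$. The spectrum $K(\cI\times T)$ is an $\cF(T)$-algebra in $K(T)$-modules, functorially in $T$. A framed curve acts by $\ev_{n+1*}(\ev_1^*x_1\cup\dots\cup\ev_n^*x_n)$. The $E_\infty$-ring $K(\cX\times T)$ is a subalgebra.
\end{proposition}

\begin{proof}
Let $\mathbf A_T$ be the full subcategory of $T$-stacks spanned by $B\times T$ and the underlying stacks of framed curves. Let $\mathbf D_T$ be the $\infty$-category of presheaves of spaces on $\mathbf A_T$ which send gluing squares to cartesian squares. Gluing squares are pushouts, so representable presheaves lie in $\mathbf D_T$, and gluing squares remain pushouts there.

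Cospans in $\mathbf D_T$ form a symmetric monoidal $\infty$-category under coproduct. A framed curve is a cospan
\[
(B\times T)^{\sqcup n}\longrightarrow\cC\longleftarrow B\times T.
\]
Since $\mathbf A_T\to\mathbf D_T$ is fully faithful, $\cF_n(T)$ is, for $n\geq 2$, a union of components of the space of $n$-ary operations on $B\times T$. Composition of these cospans is gluing. Keeping only the identity in arity one, we obtain the operad $\cF(T)$, with an action on $B\times T$ by cospans.

By Proposition \ref{prop:M}$(iii)$, $\cM(-)$ extends to a functor from $\mathbf D_T^{op}$ to derived stacks over $X\times T$ which sends colimits in $\mathbf D_T$ to limits. It therefore induces a symmetric monoidal functor from cospans to correspondences. So $\cF(T)$ acts on $\cI\times T$ by correspondences. Their outgoing maps are finite and quasi-smooth, by Proposition \ref{prop:M}$(ii)$.

Quasi-coherent complexes, with arbitrary pull-backs and affine push-forwards, form a lax symmetric monoidal functor on correspondences \cite[Chapters 5 and 9]{GR}. Finite quasi-smooth push-forwards preserve perfect complexes. Passing to perfect complexes and then to K-theory gives the action on $K(\cI\times T)$. It is linear over the image $K(X\times T)$ of the unit object, hence over $K(T)$.

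The categories $\mathbf D_T$ and the functors $\cM(-)$ are compatible with base change in $T$. The extension of quasi-coherent complexes to correspondences is given by a universal property \cite{Mac}. It is therefore functorial for transformations satisfying base change, such as pull-back along $T'\to T$. This gives functoriality in $T$.

Lastly, the constant maps form an open and closed substack $\cX\times T\subset\cM(\cC)$. It is the locus where all inputs are untwisted, by the proof of Lemma \ref{lem:untwisted} applied to one component after another. So the full subcategory $\Perf(\cX\times T)$ is a subalgebra. Its structure is obtained by replacing $\cM(-)$ with the constant functor $\cX\times T$ on $\mathbf A_T$, and this gives the usual tensor product.
\end{proof}

\subsection{Realization functors}

We now turn $\cF$ into a topological operad. The following two constructions apply to any $\cX$, because \eqref{eq:kunneth} lets us change the coefficient ring $K(W)$ without changing the stack.

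\begin{theorem}\label{thm:realization}
\begin{enumerate}[$(i)$]
\item $K(\cI)\otimes_{K(W)}H\ZZ$ is an $E_\infty$-ring, where $K(W)\to H\ZZ$ is the rank.
\item If $W\subset\CC$, then $K(\cI)\otimes_{K(W)}ku$ is an $E_2$-ring, where $ku$ is connective topological K-theory.
\end{enumerate}
In both cases the multiplication is induced by $\star$, and the map from $K(\cX)$ respects the structure.
\end{theorem}

\begin{proof}
Consider triples formed by an operad in spaces, an $E_\infty$-ring, and an algebra over the operad in modules over the ring. Sifted colimits of such triples are computed termwise. Take any sifted diagram in $\mathbf T^{op}$. By Proposition \ref{prop:operad} and \eqref{eq:kunneth},
\begin{equation}\label{eq:colim}
K(\cI)\otimes_{K(W)}R\ \text{ is an algebra over }\colim\cF(T)\text{ in $R$-modules}
\end{equation}
for $R=\colim K(T)$, and hence for every $E_\infty$-ring $R$ under $\colim K(T)$. The same holds for iterated sifted colimits.

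$(i)$ The category $\mathbf T$ has finite products, so $\mathbf T^{op}$ is sifted. Each $\cF_n$ is an object of $\mathbf T$, and the colimit of a representable presheaf is contractible. So $\colim_{\mathbf T^{op}}\cF(T)$ is the non-unital $E_\infty$-operad. The objects of $\mathbf T$ are connected, so the rank defines a map $\colim K(T)\to H\ZZ$. Now apply \eqref{eq:colim}.

$(ii)$ Let $A_m$ be the ring of continuous complex functions on the simplex $\Delta^m$. The category of pairs $(T,\Spec A_m\to T)$ with $T\in\mathbf T$ has finite products. Take the colimit over its opposite, and then over $[m]\in\Delta^{op}$. By the Yoneda lemma the resulting operad is $|\cF(A_\bullet)|$. The comparison maps $K(T)\to K(A_m)\to ku^{\Delta^m}\simeq ku$ allow us to take $R=ku$ in \eqref{eq:colim}. It remains to map the non-unital $E_2$-operad to $|\cF(A_\bullet)|$.

Let $L$ be a topological complex line bundle with a section $\sigma$. A \emph{positive structure} on $(L,\sigma)$ is a continuous choice of a closed real ray in each fibre, containing the value of $\sigma$. Positive structures can be tensored. Since $r\mapsto r^N$ is an automorphism of the topological monoid $\RR_{\ge0}$, the functor $(L,\sigma)\mapsto(L^{\otimes N},\sigma^N)$ is an equivalence on the groupoid of pairs with positive structure.

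Let $\underline M(n)$ be the space of points of $\oM_{0,n+1}(\CC)$ with a positive structure on the fibre of every $(L_J,\sigma_J)$, and let $\underline M(1)$ be a point. For $n\ge2$ these are the real compactifications of Kimura--Stasheff--Voronov \cite{KSV}, with a tangent direction at each marking. They form an operad under gluing. It agrees with the framed Fulton--MacPherson operad of the plane in arities $n\geq2$ \cite{GS}. It thus contains the unframed Fulton--MacPherson operad, which is a non-unital $E_2$-operad.

By the Serre--Swan theorem and \eqref{eq:roots}, an object of $\cF_n(A_m)$ is a continuous map $\Delta^m\to\oM_{0,n+1}(\CC)$ with topological $N$-th roots of all the $(L_J,\sigma_J)$. Let $\cF_n^+(A_m)$ be the groupoid of such objects with a positive structure on every root. The gluing rules of \S\ref{sub:framed} make $\cF^+(A_m)$ an operad. We have maps of operads, natural in $[m]$,
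\[
\Map(\Delta^m,\underline M)\longleftarrow\cF^+(A_m)\longrightarrow\cF(A_m),
\]
where the left-hand side is the set of continuous maps. The first arrow takes $N$-th powers, and is an equivalence by the above. The second forgets the rays. Geometric realization gives the required map $\underline M\to|\cF(A_\bullet)|$.

In both $(i)$ and $(ii)$ the multiplication is induced by $\star$. In $(i)$ the space of binary operations is contractible. In $(ii)$ every $\CC$-point of $\cF_2$ is isomorphic to $(\cP,s_1,s_2,s_3)$. So the multiplication has a homotopy unit, by Theorem \ref{thm:ring}. A non-unital $E_d$-algebra with a homotopy unit, for $d\le\infty$, extends uniquely to an $E_d$-algebra, and so does a morphism preserving homotopy units \cite[\S5.4.4]{Lu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}$(i)$ and $(ii)$]
$(i)$ A strictly henselian local ring receives a map from $W=\overline\QQ$ if its residue characteristic is zero, and from the strict henselization $W$ of $\ZZ_{(p)}$ if it is $p$. Embed $W$ in $\CC$. As $\ell$ is invertible in $W$, the map $K(W)\to ku$ is an equivalence modulo $\ell$, by the theorems of Suslin and Gabber \cite{Su,Ga}. Hence $K(\cI)\to K(\cI)\otimes_{K(W)}ku$ is an equivalence after $\ell$-completion. Apply Theorem \ref{thm:realization}$(ii)$.

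$(ii)$ Take $W=\mathbb F_p$. By Quillen's computation \cite{Qu}, $K(\mathbb F_p)\to H\ZZ$ is an equivalence after localization at $p$. Apply Theorem \ref{thm:realization}$(i)$.
\end{proof}

\section{Examples: sharpness of the hypotheses}

\begin{proof}[Proof of Theorem \ref{thm:main2}$(iii)$]
Let $(k,d)$ be $(\CC,3)$ or $(\QQ,2)$, and let $\cX=[\Aff^1_k/\mu_2]$. Completion is lax symmetric monoidal, so it suffices to treat $R=K^{\orb}(\cX)^\wedge_2$.

We have $\cI=\cX\sqcup B\mu_2$. Let $\chi$ be the sign character, and let $y$ be the class of the structure sheaf of the twisted sector. A $\mu_2$-torsor on $\cP$ twisted at both inputs is untwisted at the output. By Lemma \ref{lem:untwisted}, with the markings permuted, the corresponding component of $\cM$ is $B\mu_2$, and $\mu$ maps it isomorphically onto the origin of $\cX$. Hence
\[
y\star y=x,\qquad x:=1-\chi\in K_0(\cX).
\]

Suppose that $R$ has an orbifold $E_d$-structure. Let $C_m$ be the space of unordered configurations of $m$ points in $\RR^d$, and let $P_m:\pi_0R\to R^0(C_m)$ be the power operation. Then $P_2(x)=c^*P_4(y)$, where $c:C_2\to C_4$ replaces each point by two nearby points.

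We can also compute $P_2(x)$ in $K(\cX)$. It is the class of $(\cO\oplus\chi[1])^{\otimes2}$ with the action exchanging the factors. If $\epsilon$ is the sign local system on $C_2\simeq\RR\PP^{d-1}$, this gives
\[
P_2(x)=1-\chi(1+\epsilon)+\chi^2\epsilon=x^2+(1-\chi)(\epsilon-1).
\]
The spectrum $K(\cX)=K(k)\cdot1\oplus K(k)\cdot\chi$ is a direct summand of $K(\cI)$. Projecting to the coefficient of $1$, we see that $\epsilon-1$ lies in the image of $c^*$ in $K(k)^\wedge_2$-cohomology.

Let $(k,d)=(\QQ,2)$. The class $\epsilon-1$ sends the generator of $\pi_1(C_2)$ to $-1\in K_1(\QQ)$. The map $c$ is multiplication by $4$ from $H_1(C_2)=\ZZ$ to $H_1(C_4)=\ZZ$. So the class of $-1$ would be divisible by $4$ in $\pi_1K(\QQ)^\wedge_2$. This is false, since $-1$ is not a square in $\QQ$.

Let $(k,d)=(\CC,3)$, so that $K(\CC)^\wedge_2=ku^\wedge_2$. The class $c_1(\epsilon)$ is the non-zero element of $H^2(\RR\PP^2,\ZZ_2)$, where $\ZZ_2$ denotes the $2$-adic integers, and it would lie in the image of $c^*$. The space $C_4$ is rationally acyclic, so $H^2(C_4,\ZZ_2)=\mathrm{Ext}(H_1(C_4),\ZZ_2)$. But $c$ sends the transposition to an even permutation in $\pi_1(C_4)=\mathfrak S_4$. So $c$ is zero on $H_1$, and $c^*$ is zero on $H^2$. This is a contradiction.
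\end{proof}

\begin{example}[Tameness]\label{ex:wild}
Let $S$ be the blow-up of $\Spec\ZZ[t]$ at $(2,t)$, with exceptional curve $D$. The stack $\cX=S\times B(\ZZ/2)$ is smooth over $S$ with finite inertia, but it is tame only over $S[1/2]$. Here $\cI=\cX\sqcup\cX[1/2]$. Let $y$ be the unit class of the second component.

Suppose that a $\CH^*(S)$-bilinear product on $\CH^*(\cI)_\QQ$ restricts to the orbifold product over $S[1/2]$. There $y\star y=1$, so the untwisted component of $y\star y$ is $1$ plus terms of higher codimension. Since $[D]\cup y=0$, we get $[D]=0$ in $\mathrm{Pic}(S)_\QQ$. This contradicts $D^2=-1$, so no such product exists.
\end{example}

\begin{example}[The condition on $-1$]\label{ex:sign}
Let $\cX=B\mu_2$ over $\RR$, with $N=2$, and use integer coefficients. Let $y$ be the unit class of the twisted sector, and let $x$ be an untwisted class. The products $x\star y$ and $y\star x$ are computed on the families of torsors $\sqrt{a(z-1)}$ and $\sqrt{az}$. These have the same restriction to the output. At the untwisted input they restrict to $\sqrt{-a}$ and $\sqrt a$.

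Let $x\in H^2(B\mu_2,\ZZ(2))$ be the Bockstein of the product of the tautological class in $H^1(B\mu_2,\ZZ/2(1))$ with the generator of $H^0(\RR,\ZZ/2(1))$. Its value on $\sqrt a$ is $\{a,-1\}\in K_2(\RR)$. As $\{-1,-1\}\ne0$, we get $x\star y\ne y\star x$.
\end{example}

\end{document}
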